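\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{The Differential Entropy of Mixtures:\\ Sharp and Dimension-Free Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen both bounds of Melbourne, Talukdar, Bhaban, Madiman and Salapaka on the concavity deficit of the entropy of a mixture. Our main result concerns a discrete variable $X$ with minimum distance $2\lambda$ and an independent log-concave noise $W$ in $\R^d$. For spherically symmetric $W$ they bounded $H(X|X+W)$ by a dimension-dependent multiple of $\sqrt\eps$, where $\eps=\Pp(|W|>\lambda)$. We remove the symmetry assumption and the dependence on the dimension, and determine the worst case up to universal constants for every $\eps\in(0,1)$. As $\eps\to0$ it is asymptotic to the binary entropy of $\eps$, and to $\pi\eps$ if $W$ is symmetric about the origin. On the line we find the exact worst case for each noise. For bi-Lipschitz images of a spherically symmetric noise we obtain a bound linear in $\eps$. Their total variation upper bound is refined to a multiscale bound that is attained for every ultrametric.
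\end{abstract}

\section{Introduction}
A mixture $f=\sum_ip_if_i$ of densities on $\R^d$ may describe the output of a channel with a discrete input, a population made of clusters, or a physical bit in a double well. Its entropy $h(f)=-\int f\log f$ has no closed form even for Gaussian components, and one therefore estimates the \emph{concavity deficit} $h(f)-\sum_ip_ih(f_i)$. Let $X$ have law $p$, and let $Z$ have density $f_i$ given $X=i$. When the entropies are finite,
\begin{equation}\label{eq:deficit}
h(f)-\sum_ip_ih(f_i)=I(X;Z)=H(X)-H(X|Z).
\end{equation}
The deficit is thus near $0$ when the components are close, and near $H(p)$ when they are well separated. Melbourne, Talukdar, Bhaban, Madiman and Salapaka \cite{M} proved a theorem for each regime. We improve both, stating our results in terms of $I(X;Z)$ and $H(X|Z)$ so that no finiteness assumption is needed.

Write $\|f_1-f_2\|_{TV}=\frac12\int|f_1-f_2|$ and $\tilde f_i=\sum_{j\ne i}p_jf_j/(1-p_i)$. Following Audenaert \cite{Aud}, it is shown in \cite[Theorem I.1]{M} that $I(X;Z)\le\mathcal T_fH(p)$, where $\mathcal T_f=\sup_i\|f_i-\tilde f_i\|_{TV}$. This bound uses a single scale of distances. Ours uses all scales.

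\begin{thm}\label{thm:upper}
Let $P_i(s)$ be the sum of the $p_j$ over those $j$ with $\|f_i-f_j\|_{TV}\le s$. Then
\begin{equation}\label{eq:upper}
I(X;Z)\le\sum_ip_i\min\Big\{\int_0^1\log\frac1{P_i(s)}\,ds,\ \|f_i-\tilde f_i\|_{TV}\log\frac1{p_i}\Big\}.
\end{equation}
For every $p$ and every ultrametric $t_{ij}\le1$ on the indices, equality holds for some mixture with $\|f_i-f_j\|_{TV}=t_{ij}$. The inequality also holds for the Holevo information of a finite ensemble of density matrices, with the trace distance.
\end{thm}

The right side of \eqref{eq:upper} never exceeds $\mathcal T_fH(p)$, and the gain can be unbounded. Give equal weights to the unit-variance Gaussians on $\R$ with means $\sqrt{2\pi}\,bj/N$, $1\le j\le N$, where $0<b\le1$. Then $P_i(s)\ge\min\{1,s/b\}$, so \eqref{eq:upper} is at most $b$, whereas $\mathcal T_fH(p)$ grows like $\log N$.

Our main result concerns the other regime. Let $W$ have a log-concave density $\varphi$ on $\R^d$, let $|\cdot|$ be the Euclidean norm, and put
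\[
\T(t)=\Pp(|W|>t),\qquad \eps=\T(\lambda).
\]
In \cite[Theorem I.2]{M}, $W$ is spherically symmetric and the components are bi-Lipschitz images of $W$, separated at scale $\lambda$. The conclusion is
\begin{equation}\label{eq:old}
H(X|Z)\le\eps\,(1+h(W))+\sqrt\eps\,\big(\sqrt d+K(\varphi)\big),
\end{equation}
where $K(\varphi)$ includes a term with a factor $d$. The central case is $Z=X+W$, with $X$ taking values in a \emph{$2\lambda$-separated} set, that is, a set whose distinct points are at distance at least $2\lambda$. In this case we show that the square root, the dimension and the spherical symmetry can all be removed. Below, $H(\eps)$ is the binary entropy, and $W$ is called \emph{symmetric} if $-W$ has the same law as $W$.

\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $d\ge1$, let $W$ have a log-concave density on $\R^d$, and let $X$ be independent of $W$ with values in a $2\lambda$-separated set. If $\eps=\T(\lambda)<1$, then
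\begin{equation}\label{eq:gen}
H(X|X+W)\le H(\eps)+C\eps^{1/14}\log\frac1{1-\eps}.
\end{equation}
If $W$ is symmetric, then
\begin{equation}\label{eq:sym}
H(X|X+W)\le\pi\eps+C\eps^{1/14}\log\frac1{1-\eps}.
\end{equation}
\end{thm}

For small $\eps$, \eqref{eq:gen} is Fano's inequality with the alphabet-size term replaced by $O(\eps^{15/14})$. Both bounds have the right order throughout their range, and the right leading term as $\eps\to0$.

\begin{coro}\label{cor:sharp}
Let $\mathcal H(\eps)$ be the supremum of $H(X|X+W)$ over all $d,\lambda,W,X$ as above with $\T(\lambda)=\eps$, and let $\mathcal H_s(\eps)$ be the supremum over symmetric $W$. There are universal $c,C>0$ such that for all $\eps\in(0,1)$,
\[
\frac{H(\eps)}{1-\eps}\le\mathcal H(\eps)\le C\,\frac{H(\eps)}{1-\eps},\qquad
c\log\frac1{1-\eps}\le\mathcal H_s(\eps)\le C\log\frac1{1-\eps}.
\]
As $\eps\to0$, $\mathcal H(\eps)=H(\eps)+O(\eps^{15/14})$ and $\mathcal H_s(\eps)=\pi\eps+O(\eps^{15/14})$.
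\end{coro}

On the line the problem can be solved exactly.

\begin{thm}\label{thm:line}
Let $W$ have a log-concave density on $\R$. The supremum of $H(X|X+W)$ over independent $X$ with values in a $2\lambda$-separated set equals
\[
h(W)-h(W\bmod2\lambda).
\]
If $W$ is symmetric, this is at most
\[
\Psi(\eps)=\log\frac{1+\eps^2}{1-\eps^2}+\frac{\eps(\pi-4\arctan\eps)}{1-\eps^2},
\]
with equality for Laplace noise. Moreover $\Psi(\eps)\le\pi\eps/(1-\eps^2)$.
\end{thm}

Finally, the square root in \eqref{eq:old} can be removed in the full generality of \cite{M}. Let $B_\lambda$ be the open centered ball of radius $\lambda$.

\begin{thm}\label{thm:lip}
Let $W$ be spherically symmetric, log-concave and independent of $X$, and let $Z=T_X(W)$. Suppose that each $T_i$ is a bijection of $\R^d$, that $T_i$ and $T_i^{-1}$ are $\sqrt\tau$-Lipschitz, and that the sets $T_i(B_\lambda)$ are pairwise disjoint. Then
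\begin{equation}\label{eq:lip}
H(X|Z)\le\eps\Big[2+\min\Big\{2\tau,\log\frac1\eps\Big\}+d\log\Big(1+\tau+\frac{2\tau\,\E|W|}\lambda\Big)\Big].
\end{equation}
If $\tau<\sqrt2$ and $\eps\le\frac12$, then $H(X|Z)\le C(\tau)\,\eps$, where $C(\tau)$ depends only on $\tau$.
\end{thm}

The hypothesis of \cite{M} is that $T_i^{-1}T_j(B_\lambda)\cap T_k^{-1}T_j(B_\lambda)=\emptyset$ for $i\neq k$. It implies ours on taking $j=k$.

Let us place these results among earlier ones. Bounds on the entropy of a mixture through pairwise divergences or overlap integrals appear in \cite{KT,NS,Lee}. The integral in \eqref{eq:upper} is modeled on majorizing measures \cite{Tal}. For separated inputs, the dithering bound of Ozarow and Wyner \cite{OW} and its extensions \cite{Dyt} are independent of the alphabet size, but on the line they leave a gap that does not vanish with $\eps$. For Gaussian noise, \cite{M} improves \eqref{eq:old} to order $\eps\log(1/\eps)$, with constants that grow with $d$. Alvarado, Br\"annstr\"om, Agrell and Koch \cite{Alv} found the exact asymptotics of $H(X|X+W)$ for a fixed finite input on the line as the variance of a Gaussian noise tends to zero. The constant $\pi$ appears there; see also \cite{GST} for the exponential rate. Our bounds are uniform in the input, the noise and the dimension. Theorem \ref{thm:line} is close in spirit to Lehmann's comparison of location experiments \cite{Leh} and to entropic Kneser--Poulsen inequalities \cite{Ais}. Theorem \ref{thm:main} relies on the slicing and thin-shell theorems of Klartag and Lehec \cite{KL1,KL2}.

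Section \ref{sec:prelim} collects the tools. Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Section \ref{sec:lower} proves the remaining results and discusses what is left open. Section \ref{sec:app} gives two applications.

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are natural, and the weights $p_i$ are positive. The letters $c,C$ denote universal positive constants that may change from line to line, and $C_q$ depends only on $q$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $D(\cdot\|\cdot)$ for relative entropy. Recall that
\[
I(X;Z)=\sum_ip_iD(f_i\|f),\qquad H(X|Z)=\int\sum_ip_if_i\log\frac{\sum_jp_jf_j}{p_if_i}.
\]
The last expression is homogeneous in $p$, and it is the increasing limit of its truncations to finitely many indices. So in bounding $H(X|Z)$ uniformly in $p$, we may and do assume that $X$ takes finitely many values.

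A \emph{decoder} is a family of measurable functions $q_i\ge0$ with $\sum_iq_i\le1$. Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
H(X|Z)\le\E\log\frac1{q_X(Z)}.
\end{equation}
Call a measurable $g\ge0$ \emph{admissible} if its sum over every $2$-separated set is at most $1$. If $X$ takes values in a $2$-separated set, then $q_x(z)=g(z-x)$ is a decoder, so that $H(X|X+W)\le\E\log(1/g(W))$.

We use a classical packing bound of Blichfeldt and Rankin \cite{Ran}.

\begin{lem}\label{lem:rankin}
A $2$-separated set has at most one point in an open ball of radius $1$, at most two in an open ball of radius $R:=2/\sqrt3$, and at most $2/(2-r^2)$ in a closed ball of radius $r<\sqrt2$.
\end{lem}
\begin{proof}
For $n$ of its points and any $z$, we have $\sum_i|x_i-z|^2\ge\frac1n\sum_{i<j}|x_i-x_j|^2\ge2(n-1)$.
\end{proof}

Log-concavity is preserved by linear maps, independent sums and conditioning on convex sets. A real log-concave variable has a log-concave survival function. A vector is \emph{isotropic} if it is centered with identity covariance. We need the following facts about a vector $V$ in $\R^n$ with log-concave density $\rho$ and covariance $A$.
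\begin{enumerate}
\item[(F1)] Slicing \cite{KL1}, building on \cite{Guan}: $\|\rho\|_\infty\le C^n/\sqrt{\det A}$. In particular $h(V)\ge\frac12\log\det A-Cn$.
\item[(F2)] Thin shell \cite{KL2}: if $V$ is isotropic, then $\Var|V|^2\le Cn$.
\item[(F3)] \cite[Theorem 7]{CW}: $\|P(V)\|_q\le C_q\|P(V)\|_1$ for polynomials $P$ of degree at most two and $q\geq1$.
\item[(F4)] \cite[Theorem 2.8]{LS}: $\Pp(|V|>rt)\le\Pp(|V|>t)^{(r+1)/2}$ for $r\ge1$ and $t>0$.
\item[(F5)] \cite{BL}: if $e^{s|x|^2}\rho(x)$ is log-concave, then $\|A\|\le1/(2s)$.
\end{enumerate}

Suppose that $V$ is centered, and let $N(u)$ be the number of eigenvalues of $A$ exceeding $u$. Order the eigenvalues decreasingly, and let $\xi$ be the isotropic vector of normalized coordinates of $V$ in the eigenbasis. Then
\begin{equation}\label{eq:layers}
|V|^2=\int_0^{\|A\|}\sum_{i\le N(u)}\xi_i^2\,du .
\end{equation}
Minkowski's inequality, (F2) and Cauchy--Schwarz give
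\begin{equation}\label{eq:var}
\Var|V|^2\le C\Big(\int_0^\infty\sqrt{N(u)}\,du\Big)^2\le C\|A\|\tr A .
\end{equation}

\section{Upper bounds}\label{sec:upper}
Theorem \ref{thm:upper} follows from a bound on the relative entropy to an arbitrary mixture.

\begin{lem}\label{lem:chain}
Let $u$ be a density and $v=\sum_kw_kv_k$ a mixture. Put $t_k=\|u-v_k\|_{TV}$ and $F(s)=\sum_{k:\,t_k\le s}w_k$. Then
\[
D(u\|v)\le\int_0^1\log\frac1{F(s)}\,ds .
\]
The same holds for density matrices.
\end{lem}
\begin{proof}
Let $E_\gamma(u\|v)=\int(u-\gamma v)_+$. We use the identity
\begin{equation}\label{eq:hockey}
D(u\|v)=\int_1^\infty\Big(\frac{E_\gamma(u\|v)}\gamma+\frac{E_\gamma(v\|u)}{\gamma^2}\Big)d\gamma .
\end{equation}
For densities it follows by integrating in $\gamma$ first, which gives $u\log(u/v)-u+v$ at each point. For matrices, with $E_\gamma(u\|v)=\tr(u-\gamma v)_+$, it is Frenkel's formula \cite{Fre} in the form given in \cite{HT}. The rest of the proof uses only the monotonicity and convexity of $\int(\cdot)_+$, which $\tr(\cdot)_+$ shares.

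Fix $\gamma\ge1$. First,
\[
E_\gamma(v\|u)\le\sum_kw_kt_k=\int_0^1(1-F(s))\,ds .
\]
Next, keep the fraction $1/\gamma$ of the mass of $w$ on which $t_k$ is smallest, splitting atoms if necessary, and normalize it to a probability vector $w'$. Then $w'\le\gamma w$, and $t_k$ has distribution function $\min\{1,\gamma F\}$ under $w'$. Hence
\[
E_\gamma(u\|v)\le\int\Big(u-\sum_kw_k'v_k\Big)_+\le\sum_kw'_kt_k=\int_0^1(1-\gamma F(s))_+\,ds .
\]
Insert both bounds in \eqref{eq:hockey} and use $\int_1^\infty(1-\gamma F)_+\,d\gamma/\gamma=\log(1/F)-(1-F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply the lemma to $D(f_i\|f)$ with the two decompositions $f=\sum_jp_jf_j$ and $f=p_if_i+(1-p_i)\tilde f_i$. They give the two entries of the minimum.

Given an ultrametric on a set of positive integers, let $n(i,s)=\min\{j:t_{ij}\le s\}$. Then $n(i,s)=n(j,s)$ if and only if $t_{ij}\le s$. Let $f_i$ be the indicator of $\{s+n(i,s):0<s<1\}\subset\R$. We have $\|f_i-f_j\|_{TV}=t_{ij}$ and $f(s+n(i,s))=P_i(s)$. So $D(f_i\|f)=\int_0^1\log(1/P_i(s))\,ds$, and \eqref{eq:upper} is an equality.
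\end{proof}

\section{Lower bounds}\label{sec:lower}
By \eqref{eq:deficit}, lower bounds on the deficit are upper bounds on $H(X|Z)$. By scaling we take $\lambda=1$ in the proofs of Theorems \ref{thm:main} and \ref{thm:line}.

Theorem \ref{thm:main} combines two decoders. The first produces the leading term, and is used when the noise is small enough that at most two inputs compete. The second handles all other outcomes. It describes the noise up to an error $\sqrt{3/2}$, which leaves at most four candidates. The main work is to show that the length of this description does not depend on the dimension.

\subsection{A union bound for conditional entropy}
\begin{prop}\label{prop:union}
Let $W$ have a symmetric log-concave density. Let $X$ be independent of $W$ with values in a finite set $\mathcal X$, and put $Z=X+W$. There is a decoder $q$ such that
\[
\E\log\frac1{q_X(Z)}\le\pi\,\E\,\#\{y\in\mathcal X:|Z-y|<|Z-X|\}.
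\]
\end{prop}
\begin{proof}
For distinct $x,y\in\mathcal X$ write $y-x=2a\theta$ with $a>0$ and $|\theta|=1$. Let $S(t)=\Pp(\langle W,\theta\rangle>t)$ and set
\[
q_{xy}(z)=\frac{S(t)^2}{S(t)^2+S(a)^2},\qquad t=\langle z-x,\theta\rangle,
\]
with $0/0=0$. By the symmetry of $W$, exchanging $x$ and $y$ leaves $S$ unchanged and replaces $t$ by $2a-t$. Log-concavity gives $S(t)S(2a-t)\le S(a)^2$, which implies $q_{xy}+q_{yx}\le1$. (If $S(a)=0$, one of the two terms vanishes.)

Put $q_x=\prod_{y\ne x}q_{xy}$. For fixed $z$, let the pairs play independent matches, in which $x$ beats $y$ with probability $q_{xy}(z)$, $y$ beats $x$ with probability $q_{yx}(z)$, and otherwise there is a draw. Then $q_x(z)$ is the probability that $x$ wins all its matches. These events are disjoint, so $q$ is a decoder.

Since $S(\langle W,\theta\rangle)$ is uniform on $(0,1)$,
\[
\E\log\frac1{q_{xy}(x+W)}=\int_0^1\log\Big(1+\frac{S(a)^2}{u^2}\Big)du\le S(a)\int_0^\infty\log(1+v^{-2})\,dv=\pi S(a).
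\]
Finally, $S(a)=\Pp(|x+W-y|<|W|)$. Sum over $y$ and average over $x$.
\end{proof}

\subsection{A dimension-free description of the noise}
We begin with a lower deviation estimate. A stronger one, with the optimal quadratic exponent, is due to Brazitikos and Milman \cite{BM}, who use the central Gaussian tilts of \cite{Bra}. For completeness we give a short proof, by the same tilts, of the weak form that we need.

\begin{lem}\label{lem:laplace}
Let $V$ be symmetric and log-concave with covariance $A$, and let $b\ge\|A\|$. For $0<s\le1$,
\[
\log\E e^{-s|V|^2/b}\le-(1-C\sqrt s)\,\frac{s\tr A}b .
\]
\end{lem}
\begin{proof}
By \eqref{eq:layers}, $|V|^2/b$ is the average over $u\in(0,b)$ of $\sum_{i\le N(u)}\xi_i^2$, and the average of $N(u)$ is $\tr A/b$. By H\"older's inequality it therefore suffices to treat an isotropic $V$ in $\R^n$, with $b=1$.

Let $\mu$ be its law, let $M(s)=\E e^{-s|V|^2}$, and let $d\mu_s=e^{-s|x|^2}d\mu/M(s)$. Jensen's inequality gives $M(s)\ge e^{-sn}$, so $D(\mu_s\|\mu)\le sn$. Let $N_s(u)$ count the eigenvalues of the covariance of $\mu_s$ that exceed $u$. We claim that for a universal $u_0$,
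\begin{equation}\label{eq:count}
N_s(u)\le Csn/\sqrt u\qquad(u\ge u_0).
\end{equation}

Suppose that $k=N_s(u)\ge1$, and project onto the span of the corresponding eigenvectors. Let $Y$ have the projected law of $\mu_s$, and let $\rho$ be the projected density of $\mu$. By (F1), $h(Y)\ge\frac k2\log u-Ck$. As $\rho$ is even, log-concave and isotropic, we can write $\rho=\rho(0)e^{-\phi}$ with $\phi$ convex and $\phi\ge\phi(0)=0$, and we have $\log(1/\rho(0))\le h(\rho)\le\frac k2\log2\pi e$. Convexity gives
\[
\int_{\{\rho>0\}}\rho\,e^{\phi/2}\le\rho(0)\int e^{-\phi(x/2)}dx=2^k.
\]
The variational formula for relative entropy and data processing then yield $\E\phi(Y)\le2sn+2k$. For $0<\theta\le1$, Gibbs' inequality and $\phi(\theta y)\le\theta\phi(y)$ give
\[
h(Y)+k\log\theta=h(\theta Y)\le\log\frac1{\rho(0)}+\theta\,\E\phi(Y).
\]
Hence $k\log(\theta\sqrt u)\le C_1k+2\theta sn$ for a universal $C_1$. Taking $\theta=e^{C_1+1}/\sqrt u$ proves \eqref{eq:count} with $u_0=e^{2C_1+2}$.

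We also have $N_s\le n$, and $N_s(u)=0$ for $u\ge1/(2s)$ by (F5). Thus
\[
\int_0^\infty\sqrt{N_s(u)}\,du\le u_0\sqrt n+C\sqrt{sn}\int_0^{1/s}u^{-1/4}du\le C\sqrt n\,s^{-1/4}.
\]
The measure $\mu_s$ is centered, so \eqref{eq:var} gives $(\log M)''(s)=\Var_{\mu_s}|x|^2\le Cn/\sqrt s$. Integrate twice, using $\log M(0)=0$ and $(\log M)'(0)=-n$.
\end{proof}

For the rest of this subsection, $W$ is any vector with a log-concave density such that
\begin{equation}\label{eq:L}
\Pp(|W|\le1)\ge e^{-L},\qquad L\ge1 .
\end{equation}
Use coordinates in which its covariance is diagonal, with entries $\sigma_1^2\ge\dots\ge\sigma_d^2$. Put $\sigma_i=0$ for $i>d$, and restrict all sums over coordinates to $i\le d$. Let $Q_k$ be the projection that sets the first $k$ coordinates to zero.

\begin{lem}\label{lem:spectrum}
There is a positive integer $k_0\le CL$ such that for all $k\ge k_0$,
\[
\sigma_k^2\le\frac Ck,\qquad\sum_{i\le k}\log(1+\sqrt k\,\sigma_i)\le Ck,\qquad\sum_{i>k}\sigma_i^2\le\frac65 .
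\]
\end{lem}
\begin{proof}
The unit ball of $\R^j$ has volume at most $(C/\sqrt j)^j$. Applying (F1) to the first $j\le d$ coordinates and using \eqref{eq:L}, we get
\begin{equation}\label{eq:det}
\sum_{i\le j}\log(\sqrt j\,\sigma_i)\le L+Cj .
\end{equation}
Let $k\ge L$. The first claim is trivial for $k>d$, and otherwise follows from \eqref{eq:det} with $j=k$. For the second, let $j$ be the number of $i\le k$ with $\sqrt k\sigma_i>1$. The sum is at most $k\log2+L+Cj+\frac j2\log\frac kj\le Ck$, where the term $\frac j2\log\frac kj$ is absent if $j=0$.

For the third claim we may assume $k<d$. Let $W'$ be an independent copy of $W$ and let $V=Q_k(W-W')/\sqrt2$. This vector is symmetric and log-concave. Its covariance has trace $\Sigma=\sum_{i>k}\sigma_i^2$ and norm at most $b=C/k$. The event $\{|W|\le1,\,|W'|\le1\}$ has probability at least $e^{-2L}$. Conditionally on it, $W$ and $W'$ are still independent and identically distributed, so the conditional mean of $|V|^2$ is at most $1$. Jensen's inequality gives $\E e^{-s|V|^2/b}\ge e^{-2L-s/b}$. Comparing with Lemma \ref{lem:laplace},
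\[
(1-C\sqrt s)\,\Sigma\le1+2Lb/s .
\]
Fix a universal $s$ with $C\sqrt s\le1/10$. If $k$ is at least a large enough multiple of $L$, then $2Lb/s\le2/25$, and so $\Sigma\le6/5$.
\end{proof}

\begin{prop}\label{prop:code}
There is a function $\ell:\R^d\to[0,\infty)$ such that $e^{-\ell}$ is admissible and $\|\ell(W)\|_q\le C_qL$ for every $q\ge1$.
\end{prop}
\begin{proof}
For $w\in\R^d$ put $\bar w=w-\E W$. Let $\kappa=\kappa(w)$ be the least $k\ge k_0$ with $|Q_k\bar w|^2\le5/4$. For $i\le\min\{\kappa,d\}$ let $n_i=\lfloor\sqrt\kappa\,\bar w_i+\frac12\rfloor$. Call $(\kappa,(n_i))$ the \emph{label} of $w$, and define
\[
e^{-\ell(w)}=\frac14\cdot2^{-\kappa}\prod_i\frac1{3(1+|n_i|)^2}.
\]
All points with a given label lie within distance $\sqrt{1/4+5/4}$ of the point $\E W+((n_i)/\sqrt\kappa,0)$. By Lemma \ref{lem:rankin}, a $2$-separated set contains at most four of them. Since $\sum_{k\ge1}2^{-k}=1$ and $\sum_{n\in\mathbb Z}(1+|n|)^{-2}<3$, the function $e^{-\ell}$ is admissible.

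For $k\ge k_0$, Lemma \ref{lem:spectrum} and \eqref{eq:var} give $\E|Q_k\bar W|^2\le6/5$ and $\Var|Q_k\bar W|^2\le C/k$. Apply (F3) and Markov's inequality, with exponent $2q+2$, to $|Q_k\bar W|^2$ minus its mean. This gives
\[
\Pp(\kappa(W)>k)\le\Pp\big(|Q_k\bar W|^2>5/4\big)\le C_qk^{-q-1},
\]
and hence $\|\kappa(W)\|_q\le C_qk_0$ for every $q$.

Next, $\ell(w)\le C\kappa+2\sum_{i\le\kappa}\log(1+\sqrt\kappa|\bar w_i|)$. For $i\le k_0$ we use
\[
1+\sqrt\kappa|\bar w_i|\le\sqrt{\kappa/k_0}\,\big(1+\sqrt{k_0}\,\sigma_i\big)\big(1+|\bar w_i|/\sigma_i\big),
\]
together with $k_0\log(\kappa/k_0)\le\kappa$ and Lemma \ref{lem:spectrum}. For $k_0<i\le\kappa$ we use $\log(1+x)\le x$ and Cauchy--Schwarz. The result is
\[
\ell(w)\le C\kappa+2\sum_{i\le k_0}\frac{|\bar w_i|}{\sigma_i}+2\kappa\,|Q_{k_0}\bar w| .
\]
By (F3), the variables $\bar W_i/\sigma_i$ and $|Q_{k_0}\bar W|$ have $L^{2q}$ norms at most $C_q$. Therefore $\|\ell(W)\|_q\le C_qk_0\le C_qL$.
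\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\eps=0$, then $X+W$ determines $X$ almost surely. If $\eps\ge\frac12$, Proposition \ref{prop:code} gives $H(X|X+W)\le\E\ell(W)\le C\log\frac1{1-\eps}$, which implies both inequalities. So let $0<\eps<\frac12$, and take $L=1$. Put $Z=X+W$ and $\eta=\eps^{(1+R)/2}<\frac12$. By (F4), $\Pp(|W|\ge R)\le\eta$.

Given any decoder $q^0$, apply \eqref{eq:gibbs} to the decoder $(1-\eta)q^0_x(z)+\eta e^{-\ell(z-x)}$. Keep only the first summand when $|W|<R$, and only the second otherwise. We obtain
\[
H(X|Z)\le J+\log\frac1{1-\eta}+\eta\log\frac1\eta+\E[\ell(W);|W|\ge R],
\qquad J=\E\Big[\log\frac1{q_X^0(Z)};|W|<R\Big].
\]
By H\"older's inequality with $q=200$, the last three terms total at most $C\eta^{199/200}$. Since $\frac{1+R}2\cdot\frac{199}{200}>\frac{15}{14}$, we conclude that
\[
H(X|Z)\le J+C\eps^{15/14}\le J+C\eps^{1/14}\log\frac1{1-\eps}.
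\]

For \eqref{eq:gen}, let $q^0_x(z)$ equal $1-\eps$ if $|z-x|<1$, equal $\eps$ if $1\le|z-x|<R$, and vanish otherwise. This is a decoder by Lemma \ref{lem:rankin}, and $J\le H(\eps)$.

For \eqref{eq:sym}, let $q^0$ be the decoder of Proposition \ref{prop:union} for the noise $W$ conditioned on $|W|<R$. This noise is again symmetric and log-concave, so
\[
J\le\pi\,\E\big[\#\{y\in\mathcal X:|Z-y|<|W|\};\,|W|<R\big].
\]
By Lemma \ref{lem:rankin}, the count is $0$ when $|W|<1$ and at most $1$ when $|W|<R$. Thus $J\le\pi\eps$.
\end{proof}

\subsection{The line}
\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\varphi^\circ(w)=\sum_{n\in\mathbb Z}\varphi(w+2n)$, which restricted to a period is the density of $W\bmod2$. Put $g=\varphi/\varphi^\circ$, with $0/0=0$, and $F(w)=\sum_{n\ge0}g(w+2n)$. For $w<w'$ and $m<0\le n$, log-concavity gives
\[
\varphi(w+2m)\,\varphi(w'+2n)\le\varphi(w+2n)\,\varphi(w'+2m).
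\]
Summing over $m$ and $n$ shows that $(1-F(w))F(w')\le F(w)(1-F(w'))$ on the $2$-periodic set $\{\varphi^\circ>0\}$. So $F$ is nonincreasing on that set, with values in $[0,1]$.

Now $g(w)=F(w)-F(w+2)$, and the intervals $(w,w+2)$ are disjoint as $w$ ranges over a $2$-separated set. Hence $g$ is admissible, and
\[
H(X|X+W)\le\E\log\frac{\varphi^\circ(W)}{\varphi(W)}=h(W)-h(W\bmod2).
\]
Conversely, if $X$ is uniform on $\{2,4,\dots,2N\}$, then
\[
H(X|X+W)=\frac1N\sum_{i=1}^N\E\log\frac{\sum_{j=1}^N\varphi(W+2(i-j))}{\varphi(W)}.
\]
Each term is nonnegative, and for all but $2m$ values of $i$ the inner sum includes every shift with $|i-j|\le m$. Letting $N\to\infty$ and then $m\to\infty$ shows that the bound is approached.

For $\varphi(w)=\frac a2e^{-a|w|}$ we have $\eps=e^{-a}$ and $h(W)=1+\log(2/a)$. Also $\varphi^\circ(w)=a\cosh(a(1-|w|))/(2\sinh a)$ on $[-1,1]$. Using
\[
\int_0^a\cosh u\,\log\cosh u\,du=\sinh a\,(\log\cosh a-1)+\arctan\sinh a,
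\]
we find
\[
h(W)-h(W\bmod2)=\log\coth a+\frac{\arctan\sinh a}{\sinh a}=\Psi(\eps).
\]
Denote by $g_a$ the admissible function $g$ of this Laplace density.

Let $W$ now be any symmetric log-concave variable with $\eps=e^{-a}>0$; the case $\eps=0$ is trivial. On the interval where $\T(|w|)>0$, define $\Lambda(w)=-a^{-1}\operatorname{sign}(w)\log\T(|w|)$. Then $\Lambda(W)$ has the Laplace density above. The map $\Lambda$ is odd, increasing and convex for $w\ge0$, and $\Lambda(1)=1$.

Suppose that $w'-w\ge2$. If $w\le0\le w'$, then $\Lambda(w')-\Lambda(w)\ge2\Lambda(\frac{w'-w}2)\ge2$. If $w$ and $w'$ have the same sign, then $\Lambda(w')-\Lambda(w)\ge\Lambda(w'-w)\ge2$. So $\Lambda$ maps $2$-separated sets to $2$-separated sets, and $g_a\circ\Lambda$, extended by zero, is admissible. This gives $H(X|X+W)\le\Psi(\eps)$. The last assertion follows from $\log\frac{1+\eps^2}{1-\eps^2}\le\frac{2\eps^2}{1-\eps^2}$ and $2\arctan\eps\ge\eps$.
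\end{proof}

\subsection{Bi-Lipschitz images}
\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume $\eps>0$, and $\eps<1$ holds since $\varphi$ is positive near the origin. By spherical symmetry $|W|$ has a log-concave density, so $u(r)=\T(r)/\eps$ is log-concave. Put
\[
r_i(z)=|T_i^{-1}z|,\qquad N(t)=\max_z\#\{i:r_i(z)\le t\}.
\]
We need two geometric facts.

First, the disjoint sets $T_i(B_\lambda)$ contain the balls of radius $\lambda/\sqrt\tau$ about the points $T_i(0)$, and $|T_i(0)-z|\le\sqrt\tau\,r_i(z)$. Comparing volumes, and using Lemma \ref{lem:rankin}, we obtain
\begin{equation}\label{eq:N}
N(t)\le\Big(1+\frac{\tau t}\lambda\Big)^d,\qquad\text{and}\qquad N(t)\le\frac2{2-(\tau t/\lambda)^2}\quad\text{if }\tau t<\sqrt2\,\lambda .
\end{equation}

Second, if $r_i(z)=\lambda-s$ with $s>0$, then $r_j(z)\ge\lambda+s/\tau$ for all $j\ne i$. Otherwise some $w\in B_\lambda$ has $|w-T_j^{-1}z|<s/\tau$. Then $|T_i^{-1}T_jw-T_i^{-1}z|<s$, so $T_jw\in T_i(B_\lambda)$, contradicting disjointness.

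Fix $a\ge1$ and $0<\beta<1$, and let $\Theta\ge\lambda$ be a random variable with $\Pp(\Theta\ge r)=u(r)^a$ for $r\geq\lambda$. Define
\[
g(r)=\begin{cases}1-\beta\,u(r)^{-a/\tau},&r<\lambda,\\ \beta\,\E\big[\mathbf 1\{\Theta\ge r\}/N(\Theta)\big],&r\ge\lambda.\end{cases}
\]
For $r\ge\lambda$, the definition of $N$ gives $\sum_{j:\,r_j(z)\ge r}g(r_j(z))\le\beta u(r)^a$. Log-concavity and $u(\lambda)=1$ give $u(\lambda+s/\tau)\le u(\lambda-s)^{-1/\tau}$. Together with the second fact, these show that $q_i(z)=g(r_i(z))$ is a decoder. Hence $H(X|Z)\le\E\log(1/g(|W|))$.

For $r\ge\lambda$ with $u(r)>0$, Jensen's inequality gives
\[
\log\frac1{g(r)}\le\log\frac1\beta+a\log\frac1{u(r)}+\E[\log N(\Theta)\mid\Theta\ge r].
\]
Define $\Theta'$ in two steps: draw $r$ from the law of $|W|$ given $|W|\ge\lambda$, and then draw $\Theta'$ from the law of $\Theta$ given $\Theta\ge r$. Since $u(|W|)$ is uniform on $(0,1/\eps)$,
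\[
\frac{H(X|Z)}\eps\le\int_1^{1/\eps}\log\frac1{1-\beta v^{-a/\tau}}\,dv+\log\frac1\beta+a+\E\log N(\Theta').
\]
For $(\beta,a)=(\frac12,2\tau)$ the integrand is at most $v^{-2}\log2$. For $(\beta,a)=(\eps,1)$ the integral is at most $\frac{1-\eps}\eps\log\frac1{1-\eps}\le1$. With the better of these choices,
\begin{equation}\label{eq:almost}
H(X|Z)\le\eps\big[2+\min\{2\tau,\log(1/\eps)\}+\E\log N(\Theta')\big].
\end{equation}

Write $\Theta'-\lambda=O_1+O_2$, where $O_1=r-\lambda$ and $O_2=\Theta'-r$. Since $\T$ is log-concave and $a\ge1$,
\begin{equation}\label{eq:over}
\Pp(O_j>t)\le\frac{\T(m+t)}{\T(m)}\qquad(j=1,2,\quad t\geq 0,\quad0\le m\le\lambda).
\end{equation}
Taking $m=0$ gives $\E\Theta'\le\lambda+2\E|W|$. Now \eqref{eq:lip} follows from \eqref{eq:N}, \eqref{eq:almost} and Jensen's inequality.

Suppose finally that $\eps\le\frac12$ and $\tau<\sqrt2$. In \eqref{eq:over} take for $m$ the median of $|W|$. This gives $\E O_j^2\le2\E(|W|-m)^2\le4\Var|W|$. As $W$ is a multiple of an isotropic vector, (F2) and (F4) give
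\[
\Var|W|\le\frac{\Var|W|^2}{\E|W|^2}\le\frac{C\,\E|W|^2}d\le\frac{C\lambda^2}d .
\]
Use the second bound of \eqref{eq:N} when $\tau t/\lambda\le(\tau+\sqrt2)/2$, and the first otherwise. This shows that $\log N(t)\le C(\tau)\big(1+d(t/\lambda-1)^2\big)$ for $t\ge\lambda$. So $\E\log N(\Theta')$ is bounded in terms of $\tau$ alone, and \eqref{eq:almost} completes the proof.
\end{proof}

If each $T_i(B_\lambda)$ meets at most $M-1$ of the others, as in \cite[Theorem IV.1]{M}, the indices can be colored with $M$ colors so that sets of the same color are disjoint. Conditioning on the color of $X$ shows that Theorem \ref{thm:lip} then holds with $\log M$ added.

\subsection{Commentary on Theorem \ref{thm:main}}\label{sec:comm}
\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The upper bounds follow from Theorem \ref{thm:main}. By Theorem \ref{thm:line}, $\mathcal H_s\ge\Psi$. We have $\Psi(\eps)=\pi\eps+O(\eps^2)$ as $\eps\to0$, and $\Psi(\eps)=\log\frac1{1-\eps}+1+o(1)$ as $\eps\to1$. By continuity and positivity, $\Psi(\eps)\ge c\log\frac1{1-\eps}$ on $(0,1)$.

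For $\mathcal H$, take $\lambda=1$ and let $W+1$ be exponential with $\Pp(W>1)=\eps$. Then $n=\lfloor(W+1)/2\rfloor$ has mean $\eps/(1-\eps)$, and $\varphi^\circ(W)/\varphi(W)=\eps^{-n}/(1-\eps)$. Theorem \ref{thm:line} gives $\mathcal H(\eps)\ge H(\eps)/(1-\eps)$.
\end{proof}

One might hope that these one-dimensional examples are exactly extremal in every dimension. This is false for $\eps$ near $1$. Let $\varphi$ be proportional to $e^{-|w|}$ on $\R^d$, so that $h(W)=d+\log(d!\,\omega_d)$, where $\omega_d$ is the volume of the unit ball. As $\lambda\to0$ we have $1-\eps\sim\lambda^d/d!$. Take a lattice packing of density $\delta$ by balls of radius $\lambda$, and let $X$ be uniform on a large box of the lattice. The limiting argument in the proof of Theorem \ref{thm:line} gives
\[
\mathcal H_s(\eps)\ge h(W)-\log\frac{\omega_d\lambda^d}\delta=\log\frac1{1-\eps}+d+\log\delta+o(1).
\]
For the hexagonal lattice $d+\log\delta>1.9$, while both examples on the line give $\log\frac1{1-\eps}+1+o(1)$. Sphere packing densities thus enter any exact evaluation of $\mathcal H$ or $\mathcal H_s$, and we do not attempt one.

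We have not computed the constant $C$ in Theorem \ref{thm:main}, and we do not claim that the exponent $1/14$ is optimal. We do not know whether $\mathcal H_s(\eps)\le\pi\log\frac1{1-\eps}$ for all $\eps$. Nor do we claim that \eqref{eq:lip} has the best dependence on $d$ and $\tau$.

\section{Applications}\label{sec:app}
\subsection{Channel capacity}
Consider a real channel with symmetric log-concave noise and an input of minimum distance $2\lambda$. By Theorem \ref{thm:line},
\[
I(X;X+W)\ge H(X)-\frac{\pi\eps}{1-\eps^2},
\]
whatever the size and distribution of the constellation. For Gaussian noise of variance $\sigma^2$, the corresponding bound of \cite{M} multiplies $\eps$ by a factor exceeding $4+\lambda^2/\sigma^2$. The constant $\pi$ cannot be lowered even for this noise, since $N$ equally spaced and equally likely inputs have $H(X|X+W)\sim\pi(1-1/N)\eps$ as $\sigma\to0$ \cite{Alv}. Theorem \ref{thm:main} gives the same leading term for vector channels of any dimension, with arbitrarily correlated noise.

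\subsection{Energetics of erasure}
In the model of \cite{M}, a random bit is the equal mixture of two Gaussians with means $\pm a$ and variance $\sigma^2$. The mean heat $\E\mathcal Q$ dissipated by an optimal erasure is $k_BT$ times the concavity deficit of this mixture. Proposition \ref{prop:union} therefore gives
\[
0\le\log2-\frac{\E\mathcal Q}{k_BT}\le\pi\,\Pp(\mathcal Z>a/\sigma),
\]
where $\mathcal Z$ is standard normal. By \cite{Alv}, the upper bound is asymptotically exact as $a/\sigma\to\infty$.

\section{Conclusions}
For separated translates of a log-concave density, the distance of the concavity deficit from $H(p)$ is controlled by the single number $\Pp(|W|>\lambda)$, regardless of the dimension and of the number of components. We have found the worst case up to constants in the whole range, asymptotically for large separation, and exactly on the line. For clustered components, the pairwise total variation distances give a bound that is attained for every ultrametric.

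\end{document}
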